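\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{opqn}{Open Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Aldous-type spectral gap results for $\GL_n(\F_q)$]{Aldous-type spectral gap results for the general linear group over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

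\begin{abstract}
Place the rows of a matrix in $\GL_n(\F_q)$ at the vertices of a connected weighted graph, and run the following dynamics:
\begin{itemize}
\item at rate $c_{\{x,y\}}$, rows $x$ and $y$ are replaced by a uniformly random basis of the plane they span;
\item at rate $c_{\{x\}}$, row $x$ is multiplied by a uniformly random nonzero scalar.
\end{itemize}
We prove that if $q$ exceeds an absolute constant, then for every $n$ and all rates the spectral gap of this walk equals that of the walk performed by one column on projective space. This is Aldous' spectral gap theorem for $\GL_n(\F_q)$. The common value is the absorption rate of a biased voter model. We also show that the two gaps agree up to a universal constant over every finite field, and up to a factor $1-16q^{-1/4}$ on every weighted hypergraph.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In the interchange process, $n$ labelled particles occupy the vertices $[n]:=\{1,\dots,n\}$ of a weighted graph, and each edge swaps its two particles at a rate equal to its weight. Aldous conjectured that this walk on $S_n$ has the same spectral gap as a single particle. Caputo, Liggett and Richthammer proved the conjecture \cite{CLR}. Caputo's extension to hypergraphs is open; see \cite{AKP}.

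A recurring question since then has been which other groups behave in this way. Cesi \cite{Cesi} found an analogue for the hyperoctahedral group, and Ghosh \cite{Ghosh} found one for every complete monomial group. Further results for wreath products appear in \cite{AG,LP,Zhu}. All these groups are extensions of $S_n$, so the tools of \cite{CLR} are available for them. Alon and Puder \cite{AP} conjectured an analogue for the unitary group, and the part of their conjecture concerning the KMP model was proved in \cite{CQS}.

Here we treat $G:=\GL_n(\F_q)$. It contains the complete monomial group $\F_q^\times\wr S_n$, but for $n\ge3$ it has no quotient $S_n$, and our proof does not use \cite{CLR}. To our knowledge, no exact Aldous-type theorem for arbitrary weighted graphs was known for a family of finite groups of Lie type.

\begin{defn}[Linear interchange process]\label{def:process}
Let $c=(c_B)$ be nonnegative weights on the nonempty subsets of $[n]$, which we call \emph{blocks}. The state is a matrix in $G$. At rate $c_B$, the rows indexed by $B$ are replaced by a uniformly random ordered basis of their span. We call $c$ a \emph{weighted graph} if $c_B=0$ whenever $|B|>2$.
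\end{defn}

The line spanned by any one column performs a random walk on the projective space $\mathbb{P}^{n-1}(\F_q)$. This \emph{one-column walk} plays the role of the single particle. We write $\psi$ for the spectral gap of the process and $\lambda$ for that of the one-column walk. A block \emph{cuts} $S\subseteq[n]$ if it meets both $S$ and $S^c$. Put
\[
\cut(S):=\sum_{B\text{ cuts }S}c_B,\qquad \kappa:=\min_{\emptyset\ne S\ne[n]}\cut(S).
\]
Throughout, $n\ge2$ and $c$ is connected, that is, $\kappa>0$.

\begin{thm}\label{thm:main}
There is an absolute constant $q_0$ such that $\psi=\lambda$ for every $q\ge q_0$, every $n$ and every connected weighted graph on $[n]$.
\end{thm}

The process has of order $q^{n^2}$ states. By Theorem~\ref{thm:main} and Lemma~\ref{lem:voter}, its gap is the smallest eigenvalue of an explicit matrix indexed by the subsets of $[n]$. This matrix is the negative generator of the biased voter model of Williams and Bjerknes \cite{WB}, killed at consensus. For small fields and for hypergraphs we prove the following approximate versions.

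\begin{thm}\label{thm:approx}
\begin{enumerate}
\item For all $q$, $n$ and $c$ we have $(1-16q^{-1/4})\kappa\le\psi\le\lambda\le\kappa$.
\item There is an absolute constant $c_0>0$ such that $\psi\ge c_0\kappa$ for all $q$, all $n$ and all weighted graphs.
\end{enumerate}
\end{thm}

We do not prove exact equality for small fields or for hypergraphs, and we have not computed $q_0$.

We now restate the main theorem in the group algebra. Let $\F^B$ be the span of the basis vectors $\mathbf e_i$, $i\in B$. Let $G_B\le G$ be the copy of $\GL(\F^B)$ that fixes the other basis vectors, and set
\[
P_B:=\frac1{|G_B|}\sum_{h\in G_B}h,\qquad \Delta:=\sum_Bc_B(1-P_B)\in\mathbb{C}[G].
\]
Then $\psi$ is the smallest eigenvalue of $\Delta$ over all nontrivial irreducible representations. The number $\lambda$ is its smallest eigenvalue on the irreducible representation $V_1$ of mean-zero functions on projective space. We prove the following stronger statement: \emph{for $q\ge q_0$, $n\ge3$ and a connected weighted graph, all eigenvalues of $\Delta$ on every nontrivial irreducible representation other than $V_1$ are strictly larger than $\lambda$.}

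The difficulty is that $V_1$ has many close competitors. Any representation with a nonzero vector fixed by $G_S\times G_{S^c}$ has an eigenvalue at most $\cut(S)$. We apply a maximum principle to the projections of an eigenvector onto such fixed subspaces. This excludes all representations except those on Grassmannians. For these the comparison is decided at relative order $1/q$: a cut edge lowers the eigenvalue in $V_1$ through both of its endpoints, but in a higher Grassmannian representation through at most one.

Bounding spectral gaps by angles between fixed subspaces goes back to work on property (T) \cite{DJ,EJ,Kas2}. The order of the gap for complete graphs comes from Kassabov's Kazhdan constants \cite{Kas1}. Related gap estimates for random quantum circuits appear in \cite{MH,BH}, and a reduction to spanning trees is used in \cite{MH}. Our voter model is an analogue of the biased walk that describes second moments of such circuits \cite{DHB}.

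\emph{Section~\ref{sec:prelim} fixes notation and analyses the one-column walk. Section~\ref{sec:rep} proves the representation-theoretic estimates. Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:example} gives an exactly solvable example and an open question.}

\section{Notation and preliminaries}\label{sec:prelim}
All representations are unitary, so each $P_B$ is an orthogonal projection. We put $\eps:=q^{-1/2}$. The letter $C$ and the notation $O(\cdot)$ denote absolute constants. Let $\gamma_m:=\prod_{i=1}^m(1-q^{-i})$. Then $|\GL_m(\F_q)|=\gamma_mq^{m^2}$ and $\gamma_m\ge\max\{1/4,\,1-2/q\}$.

\subsection{Partitions}
For a partition $\cP$ of $[n]$ with $|\cP|$ parts, let $H_\cP:=\prod_{S\in\cP}G_S$ and $P_\cP:=\prod_{S\in\cP}P_S$. A block \emph{cuts} $\cP$ if it is not contained in a part. We write $\cut(\cP)$ for the total weight of such blocks. We also use the following notation:
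\begin{itemize}
\item $\bi S$ is the partition $\{S,S^c\}$, for $\emptyset\ne S\ne[n]$;
\item $\cP\vee B$ is obtained from $\cP$ by merging the parts that meet $B$;
\item $\cP_B$ has as parts $B$ and the nonempty sets $S\setminus B$, $S\in\cP$.
\end{itemize}
Projections of disjoint or nested blocks commute. Hence $P_B$ maps $H_\cP$-fixed vectors to $H_{\cP_B}$-fixed vectors. Also $P_\cP P_B=P_\cP$ unless $B$ cuts $\cP$. Therefore $\Delta f=\mu f$ implies
\begin{equation}\label{eq:eigen}
(\cut(\cP)-\mu)\,P_\cP f=\sum_{B\text{ cuts }\cP}c_B\,P_\cP P_Bf.
\end{equation}

\begin{lem}\label{lem:torus}
Let $\cC$ be a partition with at least two parts, such that every block of positive weight is a union of parts of $\cC$. If $\Delta f=\mu f$ and $\mu<\kappa$, then $P_\cC f=f$.
\end{lem}
\begin{proof}
The projections $P_S$, $S\in\cC$, commute with $\Delta$. On the kernel of $P_S$ we have $P_B=0$ for all $B\supseteq S$. So $\Delta\ge\cut(S)\ge\kappa$ on that kernel.
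\end{proof}
The lemma always applies to the partition into singletons. In that case $H_\cC$ is the diagonal torus $T$, and we write $P_T$ for $P_\cC$.

\subsection{Grassmannians}
Let $\Gr_j$ be the set of $j$-dimensional subspaces of $\F_q^n$, and let $(m)_q:=(q^m-1)/(q-1)$. We use the following classical facts; see \cite{Dunkl} and \cite[Theorem~9.3.3]{BCN}. There are pairwise non-isomorphic irreducible representations $V_0,\dots,V_{\lfloor n/2\rfloor}$, with $V_0$ trivial, such that
\[
L^2(\Gr_j)\cong\bigoplus_{k=0}^{\min(j,n-j)}V_k .
\]
For a uniformly random incident pair in $\Gr_{j-1}\times\Gr_j$, conditional expectation acts on $V_k$ as $s_{j,k}$ times an isometry, where
\begin{equation}\label{eq:radon}
s_{j,k}^2=\frac{q^k\,(j-k)_q\,(n-j+1-k)_q}{(j)_q\,(n-j+1)_q}\le q^{-k}.
\end{equation}
In particular, if $U\subseteq U'$ is a uniformly random flag with $\dim U'-\dim U=z$, then conditional expectation between $U$ and $U'$ has norm at most $\eps^{z}$ on mean-zero functions.

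\subsection{The one-column walk}
Let $1_S$ be the indicator of the points of projective space that lie in $\F^S$. It is fixed by $H_{\bi S}$ and is not constant. Testing $\Delta$ on $1_S$ minus its mean shows that $\psi\le\lambda\le\kappa$ for every $c$.

For the rest of this section $c$ is a weighted graph. Put $a:=q/(q+1)$ and $b:=1/(q+1)$. For functions $\varphi$ on the subsets of $[n]$ with $\varphi(\emptyset)=\varphi([n])=0$, define
\[
(\cV\varphi)(S):=\cut(S)\varphi(S)-\sum_{x\in S,\ y\notin S}c_{\{x,y\}}\bigl(a\,\varphi(S\setminus x)+b\,\varphi(S\cup y)\bigr).
\]

\begin{lem}\label{lem:voter}
The eigenvalues of $\cV$ are real, and the smallest one is $\lambda$.
\end{lem}
\begin{proof}
A $T$-invariant function on projective space depends only on the support of a point. So the $1_S$ with $\emptyset\ne S\ne[n]$ form a basis of these functions modulo constants. For $x\in S$ and $y\notin S$ we have
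\[
P_{\{x,y\}}1_S=a\,1_{S\setminus x}+b\,1_{S\cup y}.
\]
Hence the matrix of $\Delta$ in this basis is the transpose of $\cV$. The $T$-fixed part of $V_1$ has an eigenvalue at most $\kappa$, by the test function above. Lemma~\ref{lem:torus} now shows that it carries the eigenvalue $\lambda$.
\end{proof}

Given $S$ and a vertex $v$, let $d_v$ be the total weight of the edges at $v$ that cut $S$. Let $d_v'$ be the total weight of the other edges at $v$. Call $v$ \emph{admissible} if $S\triangle v\notin\{\emptyset,[n]\}$.

\begin{lem}\label{lem:gain}
Let $n\ge3$, let $\kappa=1$, and let $q$ be sufficiently large. Fix $\mu\le\lambda$ and write $D(\cdot):=\cut(\cdot)-\mu$. For every $\emptyset\ne S\ne[n]$ the following hold.
\begin{enumerate}
\item $D(S)\ge\eps^2/2$.
\item $\displaystyle D(S)\ge ab\sum_{v\text{ admissible}}d_v\Bigl(1+\frac{d_v-D(S)}{D(S\triangle v)}\Bigr)$.
\item Suppose $D(S)\le\eps^{3/2}$, and let $e$ be an edge cutting $S$. Then $D(R)\ge\eps^2/(40D(S))$ whenever $\bi R$ is coarser than or equal to $\bi S_e$. If $\bi S_e$ has three parts, the same bound holds for $R=S\triangle e$.
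\end{enumerate}
\end{lem}
\begin{proof}
Assume first that $\mu<\lambda$. The off-diagonal entries of $\cV$ are nonpositive, so
\[
\varphi:=(\cV-\mu)^{-1}1=\int_0^\infty e^{\mu t}e^{-t\cV}1\,dt
\]
is positive. The equation $(\cV-\mu)\varphi=1$ shows that $D>0$. The jump rates from $S$ to $S\triangle v$ and back have product $ab\,d_vd_v'$. Using the equation at $S$ and at each admissible $S\triangle v$, we obtain
\begin{equation}\label{eq:twocycle}
D(S)\ge ab\sum_{v\text{ admissible}}\frac{d_vd_v'}{D(S\triangle v)} .
\end{equation}
Since $d_v'=d_v+D(S\triangle v)-D(S)$, this is (2).

Suppose that $D(S)$ and $D(S\triangle v)$ are both at most $1/10$. Then $|d_v-d_v'|\le1/10$, while $d_v+d_v'\ge\kappa=1$. So \eqref{eq:twocycle} gives $D(S)D(S\triangle v)\ge\eps^2/10$. Thus, for admissible $v$,
\begin{equation}\label{eq:neighbour}
D(S)\le\tfrac1{10}\quad\Longrightarrow\quad D(S\triangle v)\ge\min\Bigl\{\frac1{10},\,\frac{\eps^2}{10D(S)}\Bigr\}.
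\end{equation}

Suppose that $D(S)<\eps^2/2$. One of $S,S^c$ has at least two vertices. All vertices of that side are admissible, and their $d_v$ sum to $\cut(S)\ge1$. Keeping only these terms of \eqref{eq:twocycle} and using \eqref{eq:neighbour}, we get $D(S)\ge ab(1-5\eps^2)\ge\eps^2/2$. This contradiction proves (1). By continuity, (1), (2) and \eqref{eq:neighbour} also hold for $\mu=\lambda$.

For (3), write $e=\{x,y\}$ with $x\in S$. By (1) and \eqref{eq:neighbour}, every admissible $v$ satisfies
\[
D(S\triangle v)\ge\frac{\eps^2}{20D(S)}\ge2D(S).
\]
This settles $R=S\cup y$ and $R=S\setminus x$. The remaining cases are $R=e$ and $R=S\triangle e$, with $\bi S_e$ having three parts. In both, $S\cup R=S\cup y$ and $S\cap R\neq\emptyset$. Submodularity of the cut function gives $D(R)\ge D(S\cup y)-D(S)$, which proves the claim.
\end{proof}

\section{The representation theory of $\GL_n(\F_q)$}\label{sec:rep}
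To bound the norm of an element of $\mathbb{C}[G]$, it suffices to work in the left regular representation. For a uniformly random $g\in G$, let $U_S$ be the span of the rows of $g$ indexed by $S$. Then $P_\cP$ is conditional expectation given $(U_S)_{S\in\cP}$.

\begin{lem}\label{lem:angle}
If $|A\cap B|=z\ge1$, then $\|P_AP_B-P_{A\cup B}\|\le16\eps^{z}$.
\end{lem}
\begin{proof}
We may assume $A\cup B=[n]$. Put $X=A\setminus B$ and $Y=B\setminus A$. We have $P_AP_B=(P_AP_Y)(P_XP_B)$. So it suffices to bound $|\E\varphi\varphi'|$ for mean-zero unit functions $\varphi(U_A,U_Y)$ and $\varphi'(U_X,U_B)$.

Let $\widehat\E$ refer to two \emph{independent} uniformly random flags $U_X\subseteq U_A$ and $U_Y\subseteq U_B$ of the correct dimensions. The true law is this law conditioned on the event
\[
U_A\oplus U_Y=U_X\oplus U_B=\F_q^n.
\]
Indeed, on this event $U_X$, $U_A\cap U_B$ and $U_Y$ form a direct sum decomposition, and $G$ acts transitively on such decompositions. Counting them shows that the event has probability $p=\gamma_{|X|}\gamma_{|Y|}\gamma_z/\gamma_n\ge1/16$.

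Extend $\varphi$ and $\varphi'$ by zero to non-complementary pairs. Under $\widehat\E$ they have mean zero and norm at most one, and $\E\varphi\varphi'=p^{-1}\widehat\E\varphi\varphi'$. Under $\widehat\E$, conditional expectation from $(U_A,U_Y)$ to $(U_X,U_B)$ is the tensor product of two flag operators. By \eqref{eq:radon} it has norm at most $\eps^z$ on mean-zero functions.
\end{proof}

\begin{cor}\label{cor:merge}
Suppose that $B$ meets two parts $S,S'$ of $\cP$ in at least $d\ge1$ points each. Let $\cP'$ be obtained by merging these two parts. Then, for every vector $f$,
\[
\|(P_\cP-P_{\cP'})P_Bf\|\le32\eps^d\,\|P_{\cP_B}f\| .
\]
In particular, $\|P_\cP P_e-P_{\cP\vee e}\|\le32\eps$ for every edge $e$ cutting $\cP$.
\end{cor}
\begin{proof}
Put $B'=B\cap(S\cup S')$. By Lemma~\ref{lem:angle}, the operator $P_{S'}P_SP_{B'}$ is within $16\eps^d$ of $P_{S'}P_{S\cup B'}$, which is within $16\eps^d$ of $P_{S\cup S'}$. Multiply on the left by the projections of the other parts, and on the right by $P_B$. The resulting operator $(P_\cP-P_{\cP'})P_B$ is unchanged by right multiplication by $P_{\cP_B}$.
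\end{proof}

The amplitude $\eps$ in the last estimate comes only from very special vectors. Let $Q_S$ be the stabiliser of $\F^S$ in $G$. In a representation $V$, let $\Pi_S$ be the projection onto the orthogonal complement of $V^{Q_S}+V^{Q_{S^c}}$ in $V^{H_{\bi S}}$.

\begin{lem}\label{lem:parabolic}
\begin{enumerate}
\item If the edge $e$ cuts $S$, then $\|P_e\Pi_S\|\le C\eps^2$.
\item If $V^G=0$, then the inner product of unit vectors in $V^{Q_S}$ and $V^{Q_{S^c}}$ is $O(\eps^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $U=U_S$ and $U'=U_{S^c}$. In the regular representation, the two parabolic fixed spaces consist of the functions of $U$ and the functions of $U'$. Let $\widehat\E$ refer to independent uniformly random $U$ and $U'$. They are complementary with probability $p\ge\max\{1/4,1-2/q\}$, and this probability is unchanged by conditioning on either one. For mean-zero unit functions $\varphi(U)$ and $\varphi'(U')$, Cauchy--Schwarz gives
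\[
|\E\varphi\varphi'|=p^{-1}\bigl|\widehat\E[\varphi\varphi';\,U\cap U'\ne0]\bigr|\le(1-p)/p.
\]
This proves (2).

For (1), let $e=\{x,y\}$ with $x\in S$, and put $U_1=U_{S\setminus x}$ and $U_2=U_{S^c\setminus y}$. Let $\varphi(U,U')$ be a unit function with $\E[\varphi\mid U]=\E[\varphi\mid U']=0$. Its extension by zero has mean zero in each variable separately under $\widehat\E$. Compare with independent flags $U_1\subset U$ and $U_2\subset U'$, as in Lemma~\ref{lem:angle}. This gives
\begin{equation}\label{eq:partial}
\|\E[\varphi\mid U,U_2]\|,\ \|\E[\varphi\mid U_1,U']\|\le4\eps,\qquad \|\E[\varphi\mid U_1,U_2]\|\le4\eps^2 .
\end{equation}

We have $P_e\varphi=\E[\varphi\mid U_1,U_2,U_e]$. Condition on $U_1,U_2$, and fix a plane $W$ complementary to $U_1\oplus U_2$. Then $U_e$ is the graph of $(\alpha_1,\alpha_2)$, where the linear maps $\alpha_i\colon W\to U_i$ are independent and uniform. The lines $U_{\{x\}}$ and $U_{\{y\}}$ lie over an independent uniformly random pair $(\ell,\ell')$ of distinct lines of $W$. The space $U$ determines, and is determined by, the pair $(\ell,\alpha_2|_\ell)$. The same holds for $U'$ and $(\ell',\alpha_1|_{\ell'})$. Thus
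\[
P_e\varphi=\frac1{q(q+1)}\sum_{\ell\ne\ell'}F_{\ell,\ell'}(\alpha_2|_\ell,\alpha_1|_{\ell'})
\]
for suitable functions $F_{\ell,\ell'}$.

Decompose each $F_{\ell,\ell'}$ into a constant, a mean-zero function of each argument, and a remainder of mean zero in each argument separately. The restrictions of $\alpha_i$ to distinct lines are pairwise independent. The four groups of terms are therefore bounded as follows.
\begin{itemize}
\item The constants contribute $\E[\varphi\mid U_1,U_2]$.
\item The functions of the first argument are orthogonal for distinct $\ell$. Their average over $\ell'$ is an orthogonal component of $\E[\varphi\mid U_1,U_2,U]=\E[\varphi\mid U,U_2]$. They contribute at most $\eps\|\E[\varphi\mid U,U_2]\|$ in norm.
\item In the same way, the functions of the second argument contribute at most $\eps\|\E[\varphi\mid U_1,U']\|$.
\item The $q(q+1)$ remainders are mutually orthogonal, and contribute at most $\eps^2$.
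\end{itemize}
Now (1) follows from \eqref{eq:partial}.
\end{proof}

By Frobenius reciprocity, an irreducible $V$ has nonzero $Q_S$-fixed vectors only if $V=V_k$ with $k\le|S|\le n-k$. They then form a line, which we now describe. Realise $V_k$ inside $\mathbb{C}[\Gr_k]$, with the counting inner product. For a subspace $A$ with $k\le\dim A\le n-k$, let $\chi_A$ be the indicator of $\{U\in\Gr_k:U\subseteq A\}$, scaled to have norm one. Let $u_A$ be its projection onto $V_k$. Then $hu_A=u_{hA}$ for $h\in G$. We write $u_S$ for $u_{\F^S}$.

\begin{lem}\label{lem:grass}
Let $2\le k\le j\le n-k$.
\begin{enumerate}
\item If $\dim A=j$, then $1/32\le\|u_A\|^2\le1$.
\item Let $|S|=j$, let $e=\{x,y\}$ with $x\in S$ and $y\notin S$, and put
\[
A:=\F^{S\setminus x}+\F_q(\mathbf e_x+\mathbf e_y).
\]
Then $\|P_{\bi R}u_A\|\le C\eps^2$ for every $\emptyset\neq R\neq[n]$. Moreover, $\|P_{\bi R}u_A\|\le C\eps^3$ unless $\bi R$ is coarser than $\bi S_e$.
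\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $N\ge q^{k(j-k)}$ be the number of $k$-dimensional subspaces of $A$. Average $|\langle\chi_A,\varphi\rangle|^2$ over $A\in\Gr_j$, and sum over an orthonormal basis $\varphi$ of $V_k$. This gives
\[
\|u_A\|^2=N\,\frac{\dim V_k}{|\Gr_k|}\prod_{i=k+1}^js_{i,k}^2 .
\]
We have $\dim V_k=|\Gr_k|-|\Gr_{k-1}|\ge|\Gr_k|/2$. By \eqref{eq:radon}, the product is at least $q^{-k(j-k)}/16$.

(2) For a matrix $h$, let $\Lambda(h)\colon A\to\F_q^n/A$ be the induced linear map. If $h$ is invertible, then $\dim(A\cap hA)=j-\rank\Lambda(h)$. So $\langle h\chi_A,\chi_A\rangle\le q^{-k\rank\Lambda(h)}$. A uniformly random element of $H_{\bi R}$ has density at most $16$ with respect to a uniformly random matrix $h$ that is block diagonal for $\bi R$. For the latter $h$ we get
\begin{equation}\label{eq:rank}
\|P_{\bi R}u_A\|^2\le16\bigl(\Pr[\Lambda(h)=0]+q^{-2}\Pr[\rank\Lambda(h)\le1]+q^{-4}\bigr).
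\end{equation}

Index the columns of $\Lambda(h)$ by $*$, for $\mathbf e_x+\mathbf e_y$, and by $r\in S\setminus x$. Index its rows by $*$, for the difference of the coordinates $y$ and $x$, and by $s\in S^c\setminus y$. Both $S\setminus x$ and $S^c\setminus y$ are nonempty. The entries are
\begin{align*}
\Lambda_{**}&=h_{yx}+h_{yy}-h_{xx}-h_{xy},&\Lambda_{*r}&=h_{yr}-h_{xr},\\
\Lambda_{s*}&=h_{sx}+h_{sy},&\Lambda_{sr}&=h_{sr}.
\end{align*}
Call an entry \emph{free} if it is not identically zero for block diagonal $h$. The free entries are independent and uniform, and $\Lambda_{**}$ is always free.

If $e$ cuts $R$, then every $\Lambda_{*r}$ and every $\Lambda_{s*}$ is free. Otherwise we may assume $e\subseteq R$. Then $\Lambda_{*r}$ is free if $r\in R$, the entry $\Lambda_{s*}$ is free if $s\in R$, and $\Lambda_{sr}$ is free if $r,s$ lie on the same side of $R$. In all cases there are at least two free entries. By \eqref{eq:rank}, this gives the first bound.

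Now suppose that $\bi R$ is not coarser than $\bi S_e$. We claim that there are three free entries, two of which lie in different rows and different columns. This is clear if $e$ cuts $R$, or if $R\supseteq e$ contains both some $r$ and some $s$. In the remaining cases $R\setminus e$ is a nonempty proper subset of $S\setminus x$ or of $S^c\setminus y$. In the first of these, choose $r\in R$, $r'\notin R$ and any $s$, and take $\Lambda_{**},\Lambda_{*r},\Lambda_{sr'}$. The second is symmetric.

It follows that $\Pr[\Lambda(h)=0]\le q^{-3}$. Also, some $2\times2$ minor is a nonzero quadratic polynomial in the free entries, so $\Pr[\rank\Lambda(h)\le1]\le2/q$. Now apply \eqref{eq:rank}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:approx}}\label{sec:proof}
We begin with the approximate theorem, which uses the maximum principle in its simplest form.

\begin{prop}\label{prop:thick}
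Let $\cC$ be as in Lemma~\ref{lem:torus}, and suppose that all its parts have at least $d$ elements. Then $\psi\ge(1-16q^{-d/4})\kappa$.
\end{prop}
\begin{proof}
Put $\theta=8q^{-d/4}$. We may assume $\theta\le1/2$ and $\psi<\kappa$. Let $f\ne0$ satisfy $\Delta f=\psi f$ in a nontrivial irreducible representation. Then $P_{[n]}f=0$, and $P_\cC f=f$ by Lemma~\ref{lem:torus}. Among the partitions coarser than or equal to $\cC$, choose $\cP$ to maximise $\theta^{|\cP|}\|P_\cP f\|$. Then $|\cP|\ge2$ and $N:=\|P_\cP f\|>0$.

Let $B$ be a block of positive weight that meets $j\ge2$ parts of $\cP$. Merge these parts one at a time, obtaining $\cP=\cP^0,\cP^1,\dots,\cP^{j-1}=\cP\vee B$. The partition $(\cP^{i-1})_B$ has at most $|\cP|-i+2$ parts. By Corollary~\ref{cor:merge} and the choice of $\cP$,
\[
\|P_\cP P_Bf\|\le\theta^{j-1}N+32\eps^d\sum_{i=1}^{j-1}\theta^{i-2}N\le\Bigl(\theta+\frac{64\eps^d}{\theta}\Bigr)N=2\theta N .
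\]
Now \eqref{eq:eigen} gives $\psi\ge(1-2\theta)\cut(\cP)\ge(1-2\theta)\kappa$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:approx}}]
Part (1) is Proposition~\ref{prop:thick} with $d=1$. It implies (2) for $q\ge2^{20}$, so assume $q<2^{20}$.

A $2m$-edge-connected multigraph has $m$ edge-disjoint spanning trees \cite{NW}. By scaling and continuity, $\Delta$ therefore dominates a nonnegative combination, of total weight $\kappa/2$, of the operators of spanning trees with unit weights. So it suffices to bound the gap of such a tree below by an absolute constant.

The groups $G_e$ attached to the edges of a tree $Y$ generate $G_{V(Y)}$, where $V(Y)$ is its vertex set. There are finitely many trees with at most $120$ edges and finitely many values of $q$. Hence there is an absolute $c_1>0$ with
\begin{equation}\label{eq:smalltree}
\sum_{e\in Y}(1-P_e)\ge c_1(1-P_{V(Y)})
\end{equation}
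for all such trees. This settles the case of at most $120$ edges.

Root a larger tree, and partition its edges into subtrees $Y_i$ with between $20$ and $60$ edges each. To do so, take a deepest vertex with at least $20$ edges below it, and remove a union of its branches having between $20$ and $39$ edges. Repeat until at most $60$ edges remain. Let $S_i$ be the set of lower endpoints of the edges of $Y_i$. Add the root to one $S_i$ for which $Y_i$ contains it. The $S_i$ partition $[n]$, and $|S_i|\ge20$.

At each vertex, link the subtrees containing it in a path. The resulting graph of links is connected and has degrees at most $122$. For a link $ij$, apply \eqref{eq:smalltree} to $Y_i\cup Y_j$, whose vertex set contains $S_i\cup S_j$. Summing over the links gives
\[
\sum_e(1-P_e)\ge\frac{c_1}{122}\sum_{\text{links }ij}(1-P_{S_i\cup S_j}).
\]
By Proposition~\ref{prop:thick} with $d=20$, the last sum has gap at least $1/2$.
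\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $n=2$, then $P_{\{1,2\}}$ vanishes on every nontrivial irreducible representation, so $\psi=\lambda=\kappa$. Let $n\ge3$, normalise $\kappa=1$, and let $q$ be sufficiently large.

Suppose that $V$ is irreducible, that $V\not\cong V_0,V_1$, and that $\Delta f=\mu f$ for some $0\ne f\in V$ with $\mu\le\lambda$. We shall derive a contradiction. Write $D(\cdot)=\cut(\cdot)-\mu$ and
\[
M:=\max_{\emptyset\ne S\ne[n]}\|P_{\bi S}f\| .
\]
Lemma~\ref{lem:gain}(1) gives $\mu<1$. So $P_Tf=f$ by Lemma~\ref{lem:torus}. A partition $\cP$ with $m\ge3$ parts has $\cut(\cP)\ge m/2$, because each cutting edge leaves exactly two parts. Therefore
\begin{equation}\label{eq:three}
\cut(\cP)\le3D(\cP)\qquad\text{whenever }|\cP|\ge3 .
\end{equation}

\smallskip\noindent\emph{Step 1: two-part partitions control all others.}
Choose $\cP$ to maximise $4^{-|\cP|}\|P_\cP f\|$. The maximum is positive, since $P_Tf=f$. If $|\cP|\ge3$, then \eqref{eq:eigen}, \eqref{eq:three} and Corollary~\ref{cor:merge} give $1\le3(1/4+128\eps)$, which is false. Hence $M>0$ and
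\begin{equation}\label{eq:allparts}
\|P_\cP f\|\le4^{|\cP|-2}M\qquad\text{for all }\cP .
\end{equation}
For $\cP=\bi R$, the same argument together with $P_{[n]}f=0$ gives $D(R)\|P_{\bi R}f\|\le128\eps M\cut(R)$. Since $\cut(R)\le D(R)+1$, we obtain
\begin{equation}\label{eq:offres}
\|P_{\bi R}f\|\le\frac{C\eps M}{\min\{D(R),1\}} .
\end{equation}

Next, let $w\in V$ be fixed by $H_\cP$, where $2\le|\cP|\le5$. We claim that
\begin{equation}\label{eq:linear}
|\langle w,f\rangle|\le C\max_R\|P_{\bi R}w\|\,\|P_{\bi R}f\|+C\eps\|w\|M ,
\end{equation}
where $\bi R$ runs over the two-part partitions coarser than or equal to $\cP$. This is clear for $|\cP|=2$. For $|\cP|\ge3$, equation \eqref{eq:eigen} gives
\[
D(\cP)\langle w,f\rangle=\sum_{e\text{ cuts }\cP}c_e\langle P_ew,f\rangle .
\]
By Corollary~\ref{cor:merge} and \eqref{eq:allparts}, we have $\langle P_ew,f\rangle=\langle P_{\cP\vee e}w,f\rangle+O(\eps\|w\|M)$. So \eqref{eq:linear} follows from \eqref{eq:three} by induction on $|\cP|$.

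\smallskip\noindent\emph{Step 2: $V$ is a Grassmannian representation.}
Let $w$ be a unit vector in the range of $\Pi_S$. For an edge $e$ cutting $S$, the vector $P_ew$ is fixed by $H_{\bi S_e}$. It has norm $O(\eps^2)$, by Lemma~\ref{lem:parabolic}. Thus \eqref{eq:eigen} and \eqref{eq:linear} give
\[
D(S)\,|\langle w,f\rangle|\le C\eps^2\cut(S)\Bigl(\max_{e,R}\|P_{\bi R}f\|+\eps M\Bigr).
\]
Here $e$ cuts $S$, and $\bi R$ is coarser than or equal to $\bi S_e$.

If $D(S)>\eps^{3/2}$, this yields $|\langle w,f\rangle|\le C\eps^{1/2}M$. If $D(S)\le\eps^{3/2}$, then Lemma~\ref{lem:gain}(3) and \eqref{eq:offres} give $\|P_{\bi R}f\|\le C\eps^{1/2}M$ for all these $R$. Since $D(S)\ge\eps^2/2$, we reach the same conclusion. Therefore
\[
\|\Pi_Sf\|\le C\eps^{1/2}M\qquad\text{for every }S .
\]

By the definition of $M$, some $V^{Q_S}$ must be nonzero. So $V=V_k$ for some $k\ge2$. Lemmas~\ref{lem:parabolic}(2) and~\ref{lem:grass}(1) now provide a set $S$ with $k\le|S|\le n-k$ such that
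\begin{equation}\label{eq:Phi}
\Phi:=\langle u_S,f\rangle\quad\text{satisfies}\quad|\Phi|\ge M/C .
\end{equation}
We fix this $S$. Both $S$ and $S^c$ have at least two vertices.

\smallskip\noindent\emph{Step 3: the cut $S$ is almost minimal.}
For an edge $e=\{x,y\}$ with $x\in S$ and $y\notin S$, put $g_e:=P_eu_S$ and $J_e:=\langle g_e,f\rangle$. By \eqref{eq:eigen},
\begin{equation}\label{eq:first}
D(S)\,\Phi=\sum_{e\text{ cuts }S}c_eJ_e .
\end{equation}
Let $A$ be as in Lemma~\ref{lem:grass}(2). The $G_e$-orbit of $\F^S$ consists of the $q+1$ subspaces $\F^{S\setminus x}+\ell$, where $\ell$ is a line in $\F^e$. Two of them are coordinate subspaces, and the others form the $T$-orbit of $A$. Hence
\begin{equation}\label{eq:ge}
g_e=P_eu_A=b\,u_S+b\,u_{S\triangle e}+(1-2b)P_Tu_A .
\end{equation}

Corollary~\ref{cor:merge} gives $\|g_e\|\le32\eps$. If $\bi R$ is coarser than $\bi S_e$, then
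\begin{equation}\label{eq:gemerge}
\|P_{\bi R}g_e\|=\|P_{\bi R}u_A\|\le C\eps^2 .
\end{equation}
So \eqref{eq:linear} gives $J_e=O(\eps^2M)$. Then \eqref{eq:Phi} and \eqref{eq:first} give $D(S)\le C\eps^2\cut(S)$, whence $D(S)\le C\eps^2$.

By \eqref{eq:neighbour}, we now have $D(S\triangle v)\ge1/C$ for every vertex $v$. By Lemma~\ref{lem:gain}(3) and \eqref{eq:offres},
\begin{equation}\label{eq:small}
\|P_{\bi R}f\|\le C\eps M\quad\text{if $R=S\triangle e$ or $\bi R$ is coarser than $\bi S_e$.}
\end{equation}

\smallskip\noindent\emph{Step 4: a sharp bound on $J_e$.}
The vector $g_e$ is fixed by $H_\cP$ for the three-part partition $\cP=\bi S_e$. Thus
\begin{equation}\label{eq:second}
D(\cP)\,J_e=\sum_{e'\text{ cuts }\cP}c_{e'}\langle P_{e'}g_e,f\rangle .
\end{equation}
Fix $e'$ cutting $\cP$. We estimate the three terms coming from \eqref{eq:ge}.

First, $\langle P_{e'}u_S,f\rangle$ equals $\Phi$ if $e'$ does not cut $S$. If $e'$ cuts $S$, it is $O(\eps M)$, by Corollary~\ref{cor:merge} and \eqref{eq:allparts}.

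Second, the same alternative applies to $u_{S\triangle e}$. Together with \eqref{eq:small}, it shows that $\langle P_{e'}u_{S\triangle e},f\rangle=O(\eps M)$ in both cases.

Third, let $w:=P_{e'}P_Tu_A$. Corollary~\ref{cor:merge} and \eqref{eq:gemerge} give $\|P_{e'}g_e\|\le C\eps^2$. So $\|w\|\le C\eps^2$, by \eqref{eq:ge}. The vector $P_Tu_A$ is fixed by the group of the partition $\{\{x\},\{y\},S\setminus x,S^c\setminus y\}$. Hence $w$ is fixed by the group of a partition with at most five parts, one of which is $e'$. For each two-part coarsening $\bi R$ of that partition, we have $P_{\bi R}w=P_{\bi R}u_A$. Lemma~\ref{lem:grass}(2) and \eqref{eq:small} show that
\[
\|P_{\bi R}w\|\,\|P_{\bi R}f\|\le C\eps^3M,
\]
whether or not $\bi R$ is coarser than $\cP$. So $\langle w,f\rangle=O(\eps^3M)$, by \eqref{eq:linear}.

Every edge other than $e$ that cuts $S$ also cuts $\cP$. The edges that cut $\cP$ but not $S$ therefore have total weight
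\[
\cut(\cP)-\cut(S)+c_e\le D(\cP)+c_e.
\]
Also $D(\cP)\ge D(S\cup y)$, since $\cP$ refines $\bi{S\cup y}$. Insert the three estimates in \eqref{eq:second}, and use $b\le\eps^2$, \eqref{eq:three} and \eqref{eq:Phi}. We obtain
\begin{equation}\label{eq:Je}
|J_e|\le\Bigl[b\Bigl(1+\frac{c_e}{D(S\cup y)}\Bigr)+C\eps^3\Bigr]|\Phi| .
\end{equation}

\smallskip\noindent\emph{Step 5: comparison with the one-column walk.}
Put
\[
\Sigma:=\sum_{y\notin S}\frac{d_y^2}{D(S\cup y)}.
\]
By Step 3, both $\cut(S)$ and $\Sigma$ are $O(1)$. Since $\sum_{x\in S}c_{\{x,y\}}^2\le d_y^2$, the relations \eqref{eq:first} and \eqref{eq:Je} give
\[
D(S)\le b\bigl(\cut(S)+\Sigma\bigr)+C\eps^3 .
\]
On the other hand, every vertex is admissible for $S$, and $\sum_vd_v=2\cut(S)$. So Lemma~\ref{lem:gain}(2), with Step 3 and $ab=b+O(\eps^4)$, gives
\[
D(S)\ge b\bigl(2\cut(S)+\Sigma\bigr)-C\eps^4 .
\]
Together these imply $b\cut(S)\le C\eps^3$. But $\cut(S)\ge1$ and $b\ge\eps^2/2$, so this is impossible for large $q$.

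All constants above are independent of $n$ and of the weights. Hence there is an absolute $q_0$ beyond which no such $V$ exists.
\end{proof}

\section{Example and open question}\label{sec:example}
Let $c$ be the path on $[n]$ with unit weights, and let $q\ge\max\{q_0,14\}$. No transition of the voter model on a path increases the number of cut edges. So $\cV$ is block triangular with respect to this number.

The sets with one cut edge give two copies of the tridiagonal matrix of size $n-1$ with diagonal entries $1$ and off-diagonal entries $-a$ and $-b$. Its smallest eigenvalue is $1-2\sqrt{ab}\cos(\pi/n)$. For the other diagonal blocks, the positive test function $\varphi(S)=q^{|S|/2}$ shows that all eigenvalues are at least $2(1-2\sqrt{ab})>1$. Theorem~\ref{thm:main} and Lemma~\ref{lem:voter} therefore give
\[
\psi=1-\frac{2\sqrt q}{q+1}\cos\frac\pi n .
\]
This is the exact spectral gap of the walk on $\GL_n(\F_q)$ that repeatedly randomises two neighbouring rows.

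Our proof of exact equality uses the size of $q$ throughout. It also uses inequality \eqref{eq:three}, which can fail for hypergraphs. Theorem~\ref{thm:approx} suggests that neither restriction is needed. The following question is the analogue of Caputo's conjecture for $\GL_n(\F_q)$.

\begin{opqn}
Does $\psi=\lambda$ hold for every prime power $q$ and every connected weighted hypergraph?
\end{opqn}

\begin{thebibliography}{99}
\bibitem{AG} G. Alon and S. Ghosh, \emph{Spectral gap for the signed interchange process with arbitrary sets}, arXiv:2510.04244.
\bibitem{AKP} G. Alon, G. Kozma and D. Puder, \emph{On the Aldous--Caputo spectral gap conjecture for hypergraphs}, Math. Proc. Cambridge Philos. Soc. \textbf{179} (2025), 259--298.
\bibitem{AP} G. Alon and D. Puder, \emph{Aldous-type spectral gaps in unitary groups}, preprint, 2026.
\bibitem{BH} T. Baer and J. Haah, \emph{Random unitary circuits with constant spectral gap}, arXiv:2607.20919.
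\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.
\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, \emph{Aldous' spectral gap phenomena in stochastic exchange models}, arXiv:2609.10450.
\bibitem{Cesi} F. Cesi, \emph{On the spectral gap of some Cayley graphs on the Weyl group $W(B_n)$}, Linear Algebra Appl. \textbf{586} (2020), 274--295.
\bibitem{DHB} A. M. Dalzell, N. Hunter-Jones and F. G. S. L. Brand\~ao, \emph{Random quantum circuits anticoncentrate in log depth}, PRX Quantum \textbf{3} (2022), 010333.
\bibitem{Dunkl} C. F. Dunkl, \emph{An addition theorem for some $q$-Hahn polynomials}, Monatsh. Math. \textbf{85} (1978), 5--37.
\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.
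\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.
\bibitem{Ghosh} S. Ghosh, \emph{Aldous-type spectral gap results for the complete monomial group}, arXiv:2309.12154.
\bibitem{Kas1} M. Kassabov, \emph{Kazhdan constants for $SL_n(\mathbb Z)$}, Internat. J. Algebra Comput. \textbf{15} (2005), 971--995.
\bibitem{Kas2} M. Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. \textbf{5} (2011), 445--477.
\bibitem{LP} N. Levhari and D. Puder, \emph{Aldous-type spectral gaps in generalized symmetric groups}, arXiv:2605.22101.
\bibitem{MH} S. Mittal and N. Hunter-Jones, \emph{Local random quantum circuits form approximate designs on arbitrary architectures}, arXiv:2310.19355.
\bibitem{NW} C. St. J. A. Nash-Williams, \emph{Edge-disjoint spanning trees of finite graphs}, J. London Math. Soc. \textbf{36} (1961), 445--450.
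\bibitem{WB} T. Williams and R. Bjerknes, \emph{Stochastic model for abnormal clone spread through epithelial basal layer}, Nature \textbf{236} (1972), 19--21.
\bibitem{Zhu} H. Zhu, \emph{Random walks on wreath products and spectral gaps for coloured interchange processes}, arXiv:2608.20613.
\end{thebibliography}
\end{document}
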